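# Gaussian Mixtures Are the Only Spatial Models Closed Under Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many tractable models for spatial extremes are Gaussian fields with a random location and scale. Their distributions stay in one parametric family under linear transformations, but the shared mixing variable prevents independence at long distances. Here, we show that these two features cannot be separated. A stationary isotropic field in dimension at least two has all its pairs of linear combinations in a finite-parameter family if and only if it is Gaussian given a spatially constant random mean and finitely many random covariance components. No moments, densities or mixing conditions are assumed. Such a field is Gaussian if it is ergodic, and its extremal dependence class cannot change with distance. We prove an analogous theorem for tail measures, which characterizes mixtures of extremal-$t$ type. Finally, we show that normal mean-variance mixtures and Gaussian location mixtures are exactly the models in this class for which kriging and one further statistic suffice for prediction.

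## 1 Introduction

A useful model for spatial extremes should allow for asymptotic independence, be manageable with many sites, and make distant sites nearly independent; see Huser et al. (2025) for a review. The first two aims are often met by randomizing a Gaussian field. Examples include scale mixtures (Huser et al., 2017), location mixtures (Krupskii et al., 2018) and general location-scale mixtures (Dell'Oro et al., 2026). Zhang et al. (2022) proposed the copula of the normal mean-variance mixture

$$
X(s)=\mu+\gamma R+\sqrt R\,W(s),\qquad s\in\mathbb R^d, \tag{1}
$$

where $W$ is a Gaussian field and $R$ is an independent generalized inverse Gaussian variable. Every linear transformation of finitely many values of this field is generalized hyperbolic (GH). Point values, contrasts and areal averages are thus described by one family, whose number of parameters does not grow with the number of sites aggregated.

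These models miss the third aim, because all sites share the mixing variable. Zhang et al. (2022) observed the effect in wind gust data and raised its removal as a research problem. Random partitions (Morris et al., 2017) and spatially varying scales (Hazra et al., 2025) restore long-range independence, but they give up the closed family. One may therefore ask whether some entirely different family is closed in the same way and free of this defect.

The closest results that we know either start from the Gaussian structure or assume a specific symmetry. Arellano-Valle and Azzalini (2021) and Faul et al. (2024) establish closure properties for broad classes of mixtures. Gaussian scale mixtures are characterized by spherical invariance or linear regression (Schoenberg, 1938; Vershik, 1964; Hardin, 1982). The theorems of Marcinkiewicz and Darmois–Skitovich concern linear forms in independent variables (Kagan et al., 1973). Recently, Newman (2026) and Zheng and Zhou (2026) showed that an infinite exchangeable sequence is Gaussian once a low-dimensional margin is Gaussian.

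Here we assume only that the number of parameters is finite, and we determine all possible models (Theorem 2.6). They are Gaussian mixtures with finitely many global mixing variables, so the answer to the question above is negative. For light-tailed fields, the univariate laws of weighted averages already force this conclusion. We also prove a version in which only the limiting tail is assumed to be parametric.

The main argument combines the Borsuk–Ulam theorem with switching components, which are the point sets with equal projections used in discrete tomography (Herman and Kuba, 1999). Our passage to conditionally independent copies is in the spirit of Aldous (1977). Expanding an $L^2$ norm to obtain an identity for a random characteristic function is a device also used by Newman (2026).

Section 2 defines closed models and characterizes them. Section 3 treats their tail dependence and the analogous problem for tail measures. Section 4 identifies the place of model (1) among closed models, and Section 5 discusses the scope of the results.

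## 2 Modeling

### 2.1 Closed Models

Let $X=\{X(s):s\in\mathbb R^d\}$ be real-valued, strictly stationary and continuous in probability. Write $X_S$ for the vector of its values on a finite set $S$, and $X(f)=\sum_s f(s)X(s)$ for finitely supported $f$. The shifts act as a strongly continuous unitary group $(U_h)$ on the separable $L^2$ space generated by $X$. Let $\mathcal I$ be the $\sigma$-field of events that are almost surely invariant under every shift.

We assume throughout that $X$ is *aperiodic*: if $\xi\neq0$ and $U_h\xi=e^{\mathrm i\lambda^\top h}\xi$ for all $h$, then $\lambda=0$. Every mixing field is aperiodic. So is every isotropic field with $d\ge2$, since the rotations of a nonzero $\lambda$ would give uncountably many orthogonal eigenfunctions.

We call $X$ *closed* if there is an integer $k$ such that, for each finite $S$, some continuous map $\theta_S:\mathbb R^{2\times|S|}\to\mathbb R^k$ satisfies

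$$
\theta_S(B)=\theta_S(B')\quad\Longrightarrow\quad BX_S\overset d=B'X_S. \tag{2}
$$

Only bivariate laws are involved, and nothing is assumed about how the law depends on the parameter. The field (1) is closed with $k=5$: take $\theta_S(B)=(B\mathbf 1,B\Sigma B^\top)$, where $\Sigma$ is the covariance matrix of $W_S$.

We call $X$ a *Gaussian mixture of finite rank* if there are continuous even functions $c_1,\dots,c_L$ and a random vector $(M,R_1,\dots,R_L)$ given which $X$ is Gaussian, with mean $M$ at every site and covariance function

$$
C(h)=\sum_{l=1}^L R_l\,c_l(h). \tag{3}
$$

Degenerate normal laws are allowed throughout.

### 2.2 Conditionally Independent Copies

We first recall two classical results. Write $\partial I^n$ for the boundary of $[-1,1]^n$, and $\Delta_hg(x)=g(x+h)-g(x)$.

**Lemma 2.1** (see Matoušek, 2003, and Kagan et al., 1973, Chapter 1).

*(a) (Borsuk–Ulam.) A continuous map $\partial I^{n}\to\mathbb R^{n-1}$ takes equal values at some pair $r,-r$.*

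*(b) (Fréchet; Marcinkiewicz.) A law with characteristic function $\varphi$ is normal if, for some $n$, $\Delta_h^n\log\varphi(x)=0$ for all small $x$ and $h$. A law with moments of all orders and only finitely many nonzero cumulants is normal.*

Let $X^{(0)},X^{(1)},\dots$ be *copies* of $X$: given $\mathcal I$, they are independent of each other and of $X$, and they have the conditional law of $X$. We only use finitely many sites at a time, so regular conditional distributions are available.

**Lemma 2.2.** *(a) There is a sequence $(h_n)$ such that $U_{h_n}\to\mathrm E(\,\cdot\mid\mathcal I)$ in the weak operator topology.*

*(b) The vector $(X^{(1)}_S,\dots,X^{(N)}_S)$ is a limit in distribution of vectors of the form $(X_{S+g_1},\dots,X_{S+g_N})$.*

*Proof.* Let $(\xi_j)$ be dense in the unit ball of the orthogonal complement of the invariant functions. Their spectral measures have no atoms. By Wiener's lemma, the average of $\sum_{j,l}2^{-j-l}|\langle U_h\xi_j,\xi_l\rangle|^2$ over large balls tends to zero. This gives (a).

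For (b), let $\mu_j(g_1,\dots,g_j)$ be the law obtained by using translates in the first $j$ positions and copies in the others. Its characteristic function has the form $\mathrm E(\zeta\,U_{g_j}\xi)$, where $\zeta$ and $\xi$ do not depend on $g_j$. By (a), this law converges to $\mu_{j-1}(g_1,\dots,g_{j-1})$ as $g_j$ runs through $(h_n)$. Hence $\mu_0$ lies in the closure of the set of laws $\mu_N$. ∎

Say that a random vector $Y$ has the *antipodal property* if, for any two continuous maps $B_+,B_-$ from $\partial I^{2k+1}$ to matrices with two rows, there is an $r$ with

$$
B_+(r)Y\overset d=B_+(-r)Y\qquad\text{and}\qquad B_-(r)Y\overset d=B_-(-r)Y.
$$

**Lemma 2.3.** *If $X$ is closed, every $X_S$ has the antipodal property. This property is preserved by linear maps and by limits in distribution. In particular, it passes to $(X^{(1)}_S,\dots,X^{(N)}_S)$.*

*Proof.* Apply Lemma 2.1(a) to $r\mapsto(\theta_S\{B_+(r)\},\theta_S\{B_-(r)\})$. The claim about linear maps is immediate. If $Y_n\to Y$ in distribution and $r_n$ works for $Y_n$, then any limit point of $(r_n)$ works for $Y$, by Slutsky's lemma. ∎

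### 2.3 Characterization of Closed Models

The next lemma is the main step.

**Lemma 2.4.** *Let $Y_1,Y_2,\dots$ be conditionally independent, with a common random characteristic function $\varphi$. If every $(Y_1,\dots,Y_N)$ has the antipodal property, with the same $k$, then $\varphi$ is almost surely normal.*

*Proof.* Let $n=2k+1$ and fix $x,h\in\mathbb R$. For $m=1,\dots,n$, put $t_m=(1,m)^\top$ and $w_m=(-m,1)^\top$, so that $t_m^\top w_l=m-l$. For each $j\le n$, let $\varepsilon=(\varepsilon_l)_{l\ne j}$ range over $\{0,1\}^{n-1}$, with sum $|\varepsilon|$. For $r\in\partial I^n$, define

$$
v_{j,\varepsilon}(r)=\begin{pmatrix}x+h\max\{(-1)^{|\varepsilon|}r_j,0\}\\0\end{pmatrix}+h\sum_{l\ne j}\frac{\varepsilon_l\,w_l}{j-l}.
$$

Assign a different variable $Y_{j,\varepsilon}$ from the sequence to each index, and set $Z(r)=\sum_{j,\varepsilon}v_{j,\varepsilon}(r)Y_{j,\varepsilon}$. The conditional characteristic function of $Z(r)$ at $t_m$ is

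$$
A_m(r)=\prod_{j=1}^n\prod_\varepsilon\varphi\{t_m^\top v_{j,\varepsilon}(r)\}.
$$

If $j\ne m$, changing $\varepsilon_m$ reverses the parity of $|\varepsilon|$, while the term in $w_m$ does not contribute to $t_m^\top v_{j,\varepsilon}$. Hence the $j$th factor of $A_m$ is an even function of $r_j$. With $\bar r=(|r_1|,\dots,|r_n|)$, the pair $\{A_m(r),A_m(-r)\}$ therefore equals $\{A_m(\bar r),A_m(-\bar r)\}$, in an order determined by the sign of $r_m$.

Define $Z'$ like $Z$, using new variables from the sequence. Apply the antipodal property to the two maps $r\mapsto Z(r)-Z'(\pm\bar r)$. We obtain an $r$ such that, for all $m$ and both signs,

$$
\mathrm E\big[\{A_m(r)-A_m(-r)\}\,\overline{A_m(\pm\bar r)}\big]=0.
$$

Subtracting the two equations gives $\mathrm E|A_m(\bar r)-A_m(-\bar r)|^2=0$.

Choose $m$ with $|r_m|=1$. The arguments of $\varphi$ in the $m$th factor of $A_m(\bar r)$ are the points $x+ph$ with $p$ odd, with multiplicities $\binom{n-1}{p-1}+\binom{n-1}{p}=\binom np$. For $A_m(-\bar r)$ the same holds with $p$ even. The other factors agree, and their arguments are bounded in absolute value by $|x|+n^2|h|$. Thus, almost surely on the event that $\varphi$ has no zero in that range,

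$$
\prod_{p\text{ odd}}\varphi(x+ph)^{\binom np}=\prod_{p\text{ even}}\varphi(x+ph)^{\binom np}. \tag{4}
$$

This statement holds simultaneously for all rational $x$ and $h$. For each realization, $\log\varphi$ is continuous and small near zero. So (4) gives $\Delta_h^n\log\varphi(x)=0$ for all small $x$ and $h$, and Lemma 2.1(b) applies. ∎

We also need to bound the number of covariance components. Let $\mathcal V$ be a real vector space of random variables with moments of all orders. Define its *moment rank* as the supremum, over $U\in\mathcal V$, of the dimension of the space spanned by the linear forms

$$
V\mapsto\mathrm E(U^{p-1}V),\qquad p\ge1.
$$

If a set $\mathcal G$ spans $\mathcal V$, the moment rank is the supremum of the orders of the nonzero Jacobian minors of the maps $a\mapsto\{\mathrm E(\sum_ja_jV_j)^p\}_{p\ge1}$, with $V_j\in\mathcal G$. These minors are polynomials, so a nonzero one is nonzero at some $a$ with positive entries. The inverse function theorem then gives the following fact.

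$(\ast)$ If the moment rank is at least $n$, there are $V_j\in\mathcal G$ and an $n$-dimensional cube of positive vectors $a$ for which the variables $\sum_ja_jV_j$ all have different laws.

**Lemma 2.5.** *Suppose that $\mathcal V$ contains a variable $R\ge0$ with $\mathrm Ee^{\epsilon R}<\infty$ for some $\epsilon>0$, and that each $|V|$, $V\in\mathcal V$, is bounded by a constant multiple of $R$. If $\mathcal V$ has finite moment rank, then it has finite dimension.*

*Proof.* Let the maximal rank $K$ be attained at $U_0$. Choose exponents $p_1,\dots,p_K$ and $V_1,\dots,V_K\in\mathcal V$ such that the matrix $J(U)=\{\mathrm E(U^{p_j-1}V_l)\}_{j,l}$ is invertible at $U_0$. Since $\det J(U_0+\lambda R)$ is a nonzero polynomial in $\lambda$, we may assume that $U_0\ge0$. Let $q=\max(2,p_1,\dots,p_K)$. By Hölder's inequality, $J^{-1}$ exists and is bounded on an $L^q$ ball about $U_0$.

Take $V\in\mathcal V$ with $\|V\|_q\le1$. Put $U(t)=U_0+tV+\sum_l b_l(t)V_l$, where $b$ solves

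$$
b'(t)=-J\{U(t)\}^{-1}\big[\mathrm E\{U(t)^{p_j-1}V\}\big]_{j\le K},\qquad b(0)=0.
$$

Inside the ball, the right-hand side is bounded uniformly in $V$. The solution therefore exists and stays in the ball up to a time $t_0>0$, with $t_0$ and a bound on $b$ that do not depend on $V$.

The $K$ chosen forms vanish on $U'(t)$. By maximality of $K$ they span all the other forms at $U(t)$, so every moment of $U(t)$ is constant in $t$. The law of $U_0$ is determined by its moments. Hence $U(t_0)\overset d=U_0$, and in particular $U(t_0)\ge0$. Applying this to $V$ and $-V$ gives a constant $c$ such that

$$
|V|\le c\,\|V\|_q\,R\qquad\text{for all }V\in\mathcal V.
$$

We conclude with an argument of Grothendieck (1954). Since $\|V\|_q^q\le(c\|V\|_q)^{q-1}\|V\|_2\|R^{q-1}\|_2$, we have $|V|\le c'\|V\|_2R$. Apply this to the rational combinations of orthonormal $e_1,\dots,e_m\in\mathcal V$. We get $\sum_je_j^2\le c'^2R^2$ almost surely, so $m\le c'^2\,\mathrm ER^2$. ∎

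We can now state the main result.

**Theorem 2.6.** *The field $X$ is closed if and only if it is a Gaussian mixture of finite rank. In that case $(M,R_1,\dots,R_L)$ can be chosen $\mathcal I$-measurable. In particular, a closed ergodic field is Gaussian.*

*Proof.* Under (3), the law of $BX_S$ is determined by $B\mathbf 1$ and the matrices $B\{c_l(s-s')\}_{s,s'\in S}B^\top$. So (2) holds with $k=2+3L$.

For the converse we use only the antipodal property of the vectors $X_S$. By Lemmas 2.3 and 2.4, applied to $Y_j=X^{(j)}(f)$, each $X(f)$ is normal given $\mathcal I$. Letting $f$ range over rational weights shows that each $X_S$ is normal given $\mathcal I$. The conditional laws are shift invariant, so the conditional mean is a single variable $M$ and the conditional covariance $C(h)$ depends only on the lag. Write

$$
R=C(0),\quad Q_f=\operatorname{var}\{X(f)\mid\mathcal I\},\quad\rho(h)=C(h)/R,\quad\tau_f=Q_f/R,
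$$

with ratios set to zero when $R=0$. Put $D_j=\{X^{(2j)}-X^{(2j+1)}\}/\sqrt2$. Given $\mathcal I$, these are independent centered Gaussian fields with covariance $C$.

The bounded variables $\tau_f$ span the same space $\mathcal V$ as the variables $\rho(h)$. For positive $a_j$, the pair $\big(\sum_{j\ge1}\sqrt{a_j}\,D_j(f_j),\,D_0(0)\big)$ has characteristic function

$$
\mathrm E\exp\Big(-\tfrac12t_1^2\sum_ja_jQ_{f_j}-\tfrac12t_2^2R\Big).
$$

By uniqueness of Laplace transforms, its law determines that of $\sum_ja_j\tau_{f_j}$. If the moment rank of $\mathcal V$ exceeded $2k$, then $(\ast)$ would give a $(2k+1)$-dimensional cube of such pairs with distinct laws. This contradicts the antipodal property. Lemma 2.5, with dominating variable $\rho(0)$, now shows that $\mathcal V$ has finite dimension.

Hence the variables $C(h)$ also span a space of finite dimension. Expanding them in a basis $R_1,\dots,R_L$ gives (3), with even $c_l$. Continuity in probability of $X$ gives $R-C(h)\to0$ in probability as $h\to0$, and

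$$
|C(h)-C(h')|^2\le2R\{R-C(h-h')\}.
$$

Thus $C(h)$ is continuous in probability, and its coordinates $c_l(h)$ are continuous. ∎

### 2.4 Spatial Averages and Ergodic Fields

Applications to change of support often assume that areal averages follow a common parametric family. For light tails, this univariate assumption is already decisive.

**Theorem 2.7.** *Suppose that $\mathrm Ee^{\epsilon|X(0)|}<\infty$ for some $\epsilon>0$. Suppose also that, for some $k$ and every finite $S$, the law of $X(f)$ depends on the probability vector $f$ on $S$ only through a continuous function $\theta_S(f)\in\mathbb R^k$. Then $X$ is a Gaussian mixture of finite rank.*

*Proof.* For positive weights, the law of $X(f)$ depends on $k+1$ continuous parameters, the additional one being the total weight. By $(\ast)$ and Lemma 2.1(a), the span of the variables $X(s)$ has moment rank at most $k+1$. This bound says that certain polynomials in the mixed moments vanish. Mixed moments converge in Lemma 2.2(b), by uniform integrability, so the bound also holds for the span of the copies.

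Fix $f$, and let $\kappa_q$ be the conditional cumulants of $X(f)$ given $\mathcal I$. Define polynomials $G_p$ by the formal identity

$$
\sum_{p\ge0}G_p(s_1,\dots,s_p)\frac{z^p}{p!}=\mathrm E\exp\Big(\sum_{q\ge1}\kappa_qs_q\frac{z^q}{q!}\Big).
$$

The $p$th moment of $\sum_ja_jX^{(j)}(f)$ is $G_p$ evaluated at the power sums $s_q=\sum_ja_j^q$. Any finite set of power sums is functionally independent when there are enough $a_j$. So the matrix $(\partial G_p/\partial s_q)$ has rank at most $k+1$ over the field of rational functions. Each row has finitely many nonzero entries, and therefore only finitely many columns are nonzero.

The coefficient of $s_q^2$ in $G_{2q}$ is a positive multiple of $\mathrm E\kappa_q^2$. Thus $\kappa_q=0$ almost surely for large $q$. By Lemma 2.1(b), $X$ is Gaussian given $\mathcal I$.

In the notation of the previous proof,

$$
\mathrm E\Big\{\sum_j\sqrt{a_j}\,D_j(f_j)\Big\}^{2p}=(2p-1)!!\;\mathrm E\Big(\sum_ja_jQ_{f_j}\Big)^p.
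$$

Hence the span of the $Q_f$ has moment rank at most $k+1$. Moreover, $|C(h)|\le R$ and $\mathrm Ee^{\epsilon^2R/2}\le\mathrm E\cosh\{\epsilon X(0)\}<\infty$. Lemma 2.5 gives (3) as before. ∎

Some moment assumption is needed here, because the averages of a symmetric stable field form a one-parameter family. Under either theorem, a nonnegative field such as rainfall must be spatially constant.

For ergodic fields, the failure of closure can be quantified.

**Proposition 2.8.** *Let $X$ be ergodic, with a non-Gaussian margin on $m$ sites. For every $N$ there is a set $S$ of at most $Nm$ sites on which (2) requires $k\ge N$.*

*Proof.* Choose $f$ on the $m$ sites with $X(f)$ not normal, and let $\psi$ be the logarithm of its characteristic function near zero. The copies $Y_j=X^{(j)}(f)$ are now independent.

Suppose that $k=N-1$ suffices on all sets of at most $Nm$ sites. The proof of Lemma 2.3, with one map in place of two, gives $r\in\partial I^N$ such that the two vectors $\sum_{j=1}^N(1,j\pm r_j/3)^\top Y_j$ have the same law. Thus, for small $t$,

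$$
\sum_j\psi\{t_1+(j+r_j/3)t_2\}=\sum_j\psi\{t_1+(j-r_j/3)t_2\}.
$$

If $|r_j|=1$, the slope $b=j+r_j/3$ occurs only once. For each of the other $2N-1$ terms, with slope $b'$, take a difference with step $h(-b',1)/(b-b')$. This removes that term and acts as $\Delta_h$ on the term with slope $b$. We obtain $\Delta_h^{2N-1}\psi=0$ near zero, which contradicts Lemma 2.1(b). ∎

The entries of $B$ always provide $2|S|$ parameters. An ergodic field therefore either needs at most five parameters and is Gaussian, or needs a number proportional to the number of sites.

## 3 Tail Dependence

### 3.1 Tail Dependence of Closed Models

Suppose that $X(0)$ has a continuous distribution function $F$. Following Ledford and Tawn (1996) and Coles et al. (1999), define

$$
\chi_u(h)=\frac{\Pr[F\{X(0)\}>u,\,F\{X(h)\}>u]}{1-u},\qquad\frac1{\eta_u(h)}=1+\frac{\log\chi_u(h)}{\log(1-u)}.
$$

Lag $h$ is asymptotically independent if $\chi_u(h)\to0$ as $u\to1$. Put $\Pi=\Pr[F\{X(0)\}>u\mid\mathcal I]$. By the ergodic theorem, the average of $\chi_u(h)$ over large balls converges to

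$$
\chi_u(\infty)=\mathrm E\Pi^2/\mathrm E\Pi.
$$

We define $\eta_u(\infty)$ from $\chi_u(\infty)$ by the same formula as above. For a closed field, let $\bar\rho(h)=\operatorname{ess\,sup}|\rho(h)|$.

**Lemma 3.1.** *If $X$ is closed, then $\bar\rho(h_n+s)\to0$ for every $s$. If $X$ is also isotropic and $d\ge2$, then $\bar\rho(h)<1$ for all $h\neq0$.*

*Proof.* We have $\mathrm E[e^{\mathrm i\{X(h_n+s)-X(0)\}}\mid\mathcal I]=e^{-R+R\rho(h_n+s)}$. By Lemma 2.2(a), this converges weakly to $e^{-R}$. The variables $\rho(h_n+s)$ form a bounded sequence in a finite-dimensional subspace of $L^\infty$, and zero is their only possible limit point. This proves the first claim.

It follows that the spectral measure of $\mathrm E\rho$ has no atom at the origin. Under isotropy it is rotation invariant, so it gives no mass to $H=\{\lambda:\lambda^\top h\in\pi\mathbb Z\}$.

Let $\mathcal K$ be the support of the law of the random function $\rho$. It is a compact set of positive definite functions in a finite-dimensional space. The spectral mass of $H$ is a linear, hence continuous, functional on the span of $\mathcal K$. It vanishes almost surely, and therefore on all of $\mathcal K$. So $|g(h)|<1$ for each $g\in\mathcal K$, and compactness completes the proof. ∎

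**Corollary 3.2.** *Let $X$ be closed and isotropic, with $d\ge2$. Let $h\ne0$ and $a=\{1-\bar\rho(h)\}/\{1+\bar\rho(h)\}>0$. For every $u\in(0,1)$,*

$$
\chi_u(h)\le\chi_u(\infty)^{a},\qquad\frac1{\eta_u(h)}-1\ge a\Big\{\frac1{\eta_u(\infty)}-1\Big\}. \tag{5}
$$

*Moreover, $\chi_u(h)\to0$ as $u\to1$ if and only if $\chi_u(\infty)\to0$. Hence either all nonzero lags are asymptotically independent or none is.*

*Proof.* Let $\Pi_h$ be the joint exceedance probability given $\mathcal I$. Gaussian hypercontractivity (Nelson, 1973) states that a standard normal pair with correlation $\varrho$ satisfies $\Pr(W_1\in A,W_2\in A)\le\Pr(W_1\in A)^{2/(1+|\varrho|)}$. Hence $\Pi_h\le\Pi^{1+a}$, and this also holds when $R=0$. Jensen's inequality under the probability with density $\Pi/\mathrm E\Pi$ gives (5).

For $\delta>0$, the bound $\bar\rho(h)<1$ gives a constant $c_\delta>0$, free of $u$, such that $\Pi_h\ge c_\delta$ whenever $\Pi\ge\delta$. Therefore $\chi_u(\infty)\le\delta+\chi_u(h)/c_\delta$, which proves the remaining implication. ∎

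Suppose that the limits $\eta=\lim_{u\to1}\eta_u$ exist. If $\eta(\infty)=1/2$, then (5) gives $\eta(h)\le\{1+\bar\rho(h)\}/2$, the Gaussian value. Exceeding this value at one lag thus forces residual dependence at infinite distance. The value $\eta(\infty)=1/\sqrt2$ noted by Zhang et al. (2022) for the GH model illustrates a constraint shared by all closed isotropic models.

### 3.2 Closed Tail Measures

One could ask for closure only in the limiting tail. Let $\alpha>0$, and let $V$ be a field that is continuous in $L^\alpha$, with $\mathrm E|V(0)|^\alpha=1$. The tail measure with spectral process $V$ is

$$
\nu(A)=\int_0^\infty\Pr(tV\in A)\,\alpha t^{-\alpha-1}\,\mathrm dt,
$$

restricted to functions $x$ that do not vanish identically on $\mathbb Q^d$. It is $\sigma$-finite and satisfies $\nu(tA)=t^{-\alpha}\nu(A)$. Such measures define max-stable and Pareto processes.

We call $\nu$ *closed* if, for some $k$ and every finite $S$, the image of $\nu$ under $x\mapsto Bx_S$, restricted to $\mathbb R^3\setminus\{0\}$, depends on $B\in\mathbb R^{3\times|S|}$ only through a continuous function $\theta_S(B)\in\mathbb R^k$.

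**Theorem 3.3.** *Let $d\ge2$, and let $\nu$ be invariant under rigid motions. Then $\nu$ is closed if and only if its spectral process can be chosen to be a Gaussian mixture of finite rank.*

*Proof.* Sufficiency follows as in Theorem 2.6, so suppose that $\nu$ is closed. The shifts are strongly continuous on the separable space $L^2(\nu)$, and they are aperiodic by isotropy. As in Lemma 2.2(a), some sequence $U_{h_n}$ converges weakly to the projection onto the invariant functions.

We use the positive–null decomposition, as in Samorodnitsky (2005). Let $\Omega_0$ be the complement of the essential union of the invariant sets of finite measure. We first show that $\nu(\Omega_0)=0$.

Otherwise, invariance under shifts and scaling gives $c=\nu\{\Omega_0,|x(0)|>1\}>0$. Let $N=k+1$. Invariant square-integrable functions vanish on $\Omega_0$. For each $\epsilon>0$, we can therefore choose $g_1,\dots,g_N$ successively from $(h_n)$ so that

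$$
\nu\{\Omega_0,\ |x(g_j)|>\epsilon,\ |x(g_l)|>\epsilon\}<\epsilon,\qquad j\ne l.
$$

The margins of $\nu$ at these sites are homogeneous, with bounded mass outside the unit ball. Along a sequence $\epsilon\to0$, they converge weakly outside each neighborhood of the origin to a measure $\mu$ on $\mathbb R^N\setminus\{0\}$. This limit gives mass at least $c$ to the part $|y_j|\ge1$ of the $j$th axis.

By Fubini's theorem, choose $b\in\mathbb R^N$ such that, for each $j$, the hyperplane $\sum_l(b_l-b_j)y_l=0$ has no $\mu$-mass off the $j$th axis. For $\delta>0$ and $r\in\partial I^N$, let $\mu_r$ be the image of $\mu$ under $y\mapsto\sum_l(1,b_l+\delta r_l)^\top y_l$. Take $j$ with $|r_j|=1$, and consider the set

$$
\{z:|z_1|\ge1,\ z_2=(b_j+\delta r_j)z_1\}.
$$

Its $\mu_r$-mass is at least $c$. Its $\mu_{-r}$-mass comes only from points $y$ off the $j$th axis that satisfy

$$
\Big|\sum_ly_l\Big|\ge1,\qquad\Big|\sum_l(b_l-b_j)y_l\Big|\le2\delta\|y\|_1.
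$$

That mass tends to zero with $\delta$. For small $\delta$, we thus have $\mu_r\ne\mu_{-r}$ away from the origin for every $r$. But Lemma 2.1(a) gives an antipodal coincidence for each approximating margin, and a coincidence persists in the limit as in Lemma 2.3. Hence $\nu(\Omega_0)=0$.

Now $\nu$ is $\sigma$-finite on $\mathcal I$, so conditional expectations under $\nu$ exist. Put $p=\nu\{|x(0)|>1\mid\mathcal I\}$ and $P=p\,\nu$. This is a stationary probability law, continuous in probability. It is aperiodic, because multiplication by $\sqrt p$ sends its eigenfunctions to eigenfunctions in $L^2(\nu)$.

Let $P_n$ be the probability obtained by restricting $\nu$ to $\{|x(h_n)|>1\}$. Then $\int\xi\,\mathrm dP_n\to\int\xi\,\mathrm dP$ for every bounded $\xi$. Indeed, this holds for $\xi$ supported on an invariant set of finite measure, and $P_n$ and $P$ agree on $\mathcal I$.

Taking evaluation at $h_n$ as the third row of $B$ shows that $x_S$ satisfies (2) under $P_n$. It therefore has the antipodal property under $P$. By the proof of Theorem 2.6, $x$ is a Gaussian mixture of finite rank under $P$, and it is Gaussian given $\mathcal I$.

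Finally, let $\sigma^\alpha$ be the conditional expectation of $|x(0)|^\alpha$ given $\mathcal I$. Then $\sigma(tx)=t\sigma(x)$ and $\sigma>0$ almost everywhere. It is finite on $\{p>0\}$ by conditional normality, and hence finite almost everywhere by scaling. For measurable $G\ge0$, homogeneity gives

$$
\begin{aligned}
\int_0^\infty\mathrm E_P\,G(tx/\sigma)\,\alpha t^{-\alpha-1}\mathrm dt
&=\iint G(tx)\,\sigma(x)^{-\alpha}p(x)\,\alpha t^{-\alpha-1}\,\mathrm dt\,\nu(\mathrm dx)\\
&=\int G(x)\,\sigma(x)^{-\alpha}\int_0^\infty p(x/t)\,\alpha t^{\alpha-1}\,\mathrm dt\;\nu(\mathrm dx).
\end{aligned}
$$

Since $p(x/t)=\nu\{|x(0)|>t\mid\mathcal I\}$, the inner integral equals $\sigma(x)^\alpha$. So $x/\sigma$ under $P$ is a spectral process of the required form. ∎

With zero mean and one covariance component, this is the tail measure of the extremal-$t$ process (Opitz, 2013). In every case, the average of $\nu\{x(0)>1,x(h)>1\}$ over large balls tends to $\int\nu\{x(0)>1\mid\mathcal I\}^2\,\mathrm d\nu$. This is positive whenever the upper tail is nontrivial. No closed tail measure of this kind loses its extremal dependence at long range.

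## 4 Prediction and Normal Mean-Variance Mixtures

In this section $X$ is closed and its finite-dimensional distributions have densities, so that $R>0$. Say that *$K$ statistics suffice for prediction* if the following holds for all $S$, all $A$ of full row rank and all $B$ with two rows: there is a $C^1$ map $T$ into $\mathbb R^K$ such that $BX_S$ and $AX_S$ are independent given $T(AX_S)$. For a Gaussian field, the two kriging predictors suffice. We determine what one further statistic allows.

Let $(Y,Z)\in\mathbb R^q\times\mathbb R^2$ be a linear function of finitely many values of the copies. Given $\mathcal I$, it is normal with mean $M(a,b)$ and covariance $R\Gamma$, where $a$ and $b$ are deterministic and $\Gamma$ is bounded. Let $\Phi(y,t)$ be the characteristic function of $Z$ given $Y=y$, computed by Bayes' formula.

**Lemma 4.1.** *Suppose that $K$ statistics suffice for prediction, that $\Gamma_{YY}\ge I$ almost surely, and that $y^\circ\notin\mathbb Ra$. Then the $q$ functions $t\mapsto\partial\Phi(y^\circ,t)/\partial y_j$ span a real space of dimension at most $K$.*

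*Proof.* By Lemma 3.1, we can replace the copies by translates of $X$ so that the resulting matrices $\Gamma_n$ converge to $\Gamma$ in $L^\infty$. The vectors $a$ and $b$ do not change. Let $\Phi_n$ be the corresponding conditional characteristic functions.

For $y$ near $y^\circ$, the quantity $\ell=\|y-Ma\|$ is bounded away from zero. For fixed $t$, the integrands in Bayes' formula and their $y$-derivatives are bounded by a multiple of

$$
R^{-q/2}(1+\ell/R)\exp(-c\,\ell^2/R),
$$

with $c>0$. This expression is bounded uniformly in $(M,R)$. So $\Phi_n$ is $C^1$ near $y^\circ$, and its derivatives converge to those of $\Phi$.

If the claim failed, then for large $n$ some $K+1$ real or imaginary parts of values of $\Phi_n$ would define a map of rank $K+1$ near $y^\circ$. The observations have a positive density there, so this map is almost everywhere a function of $T(y)$. On an open subset where $T$ has constant rank, the rank theorem, Fubini's theorem and continuity make it locally constant on the fibers of $T$. Its rank is then at most $K$, a contradiction. ∎

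**Theorem 4.2.** *Three statistics suffice for prediction if and only if $X$ has the law of $\mu+\gamma R+\sqrt R\,W$ or of $M+W$, where $W$ is a centered stationary Gaussian field independent of the mixing variable.*

*Proof.* Suppose that $X$ has one of these forms. The covariance matrices of $W$ are nonsingular, since a null vector minus a translate of itself would annihilate $X$. Let $\Sigma$ be the covariance matrix of $AW_S$, and let $a=A\mathbf 1$. Given $AX_S=y$, the posterior law of the mixing variable depends only on $(y-\mu a)^\top\Sigma^{-1}(y-\mu a)$ in the first case, and only on $a^\top\Sigma^{-1}y$ in the second. This statistic and the two kriging predictors suffice.

For the converse, we first show that each $\tau_f$ is constant. Let $\xi_0,\dots,\xi_5$ be of the form $D_j(0)$ and $\zeta_1,\zeta_2$ of the form $D_j(f)$, all with different $j$. Index the coordinates of $y$ from zero, and take

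$$
Y=(\xi_0,\xi_1,\xi_2,\xi_3+\zeta_1,\xi_4+\zeta_2),\quad Z=(\xi_1+\xi_3,\ \xi_2+\xi_4+\xi_5),\quad y^\circ=(1,0,0,0,0).
$$

Put $\beta=1/(1+\tau_f)$. Given $\mathcal I$ and $Y=y$, the components of $Z$ are independent. Their means are $y_1+\beta y_3$ and $y_2+\beta y_4$, and their variances are $V_1=R(1-\beta)$ and $V_2=R(2-\beta)$.

The likelihood is even in each of $y_1,\dots,y_4$. So the derivatives of $\Phi$ in these variables at $y^\circ$ are $\mathrm it_1G_1$, $\mathrm it_2G_1$, $\mathrm it_1G_\beta$ and $\mathrm it_2G_\beta$, where

$$
G_w(t)=\mathrm E\{w\,e^{-(V_1t_1^2+V_2t_2^2)/2}\mid Y=y^\circ\}.
$$

By Lemma 4.1 these four functions are linearly dependent. Parity in $t_1$ and $t_2$ then shows that $G_1$ and $G_\beta$ are linearly dependent. Since $\beta$ is a function of $(V_1,V_2)$, uniqueness of Laplace transforms makes $\beta$ constant. Hence $\rho$ is deterministic, and $X\overset d=M+\sqrt R\,W$ with $W$ independent of $(M,R)$.

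Next, let $X'$ and $X''$ be the values at the origin of two further copies, and take

$$
Y=(\xi_0,\xi_1,\xi_2,X'),\quad Z=(\xi_1+X'',\ \xi_2+\xi_3),\quad y^\circ=(1,0,0,0).
$$

The posterior law $\pi$ of $(M,R)$ has density proportional to $v^{-2}e^{-(1+m^2)/(2v)}$ with respect to the prior. For a finite signed measure $\omega$, write $\widehat\omega(t)=\int e^{\mathrm it_1m-v\|t\|^2/2}\,\omega(\mathrm dm,\mathrm dv)$. The four derivatives of $\Phi$ are $\mathrm it_1\widehat\pi$, $\mathrm it_2\widehat\pi$, and the transforms of $\pi$ weighted by the centered versions of $-1/v$ and $m/v$.

Only $\mathrm it_2\widehat\pi$ is odd in $t_2$, so Lemma 4.1 gives a linear relation among the other three. Invert the Laplace transform in $t_2^2$, and let $\psi_v$ be the characteristic function of $\pi(\mathrm dm\mid v)$. For almost every $v$ and all $t\in\mathbb R$, we get

$$
(\mathrm i\,b_3t+b_0+b_1/v)\,\psi_v(t)=\mathrm i\,(b_2/v)\,\psi_v'(t), \tag{6}
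$$

where the constants are real and $(b_1,b_2,b_3)\ne0$.

If $b_2=0$, then (6) near $t=0$ gives $b_3=0$ and $b_0+b_1/v=0$. Thus $R$ is constant, and $X$ is a location mixture.

If $b_2\ne0$, solving (6) shows that $\pi(\mathrm dm\mid v)$ is normal, with mean affine in $v$ and variance $cv$ for some $c\ge0$. We recover the prior conditional law by multiplying by $e^{m^2/(2v)}$ and normalizing. Integrability forces $c<1$, and the mean and variance are both divided by $1-c$. Hence $M=\mu+\gamma R+\sqrt R\,N$, where $N$ is centered normal and independent of $(R,W)$. Replacing $W$ by $W+N$ gives (1). ∎

## 5 Discussion

The spatially constant mixing variable of the GH model is forced by its closure under linear transformations. No other finite-parameter family keeps this property while being non-Gaussian and ergodic, and no closed isotropic model changes its extremal dependence class with distance. Proposition 2.8 gives the cost of long-range independence: a number of parameters proportional to the number of sites. Among closed models, Theorem 4.2 gives a reason for choosing (1), since only normal mean-variance mixtures combine a random scale with a single predictive statistic beyond kriging.

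The scope of these results has three limits. First, aperiodicity cannot be dropped for anisotropic fields. A cosine wave with a uniform random phase is closed, ergodic and non-Gaussian.

Second, closure is a property of the latent field from which a copula is built, on the scale where linear combinations are taken. Theorem 3.3 concerns heavy-tailed margins. It does not cover aggregation on the Gumbel scale, where Brown–Resnick models have their own closure property (Engelke et al., 2019).

Third, we have not classified models that are closed only under marginalization and conditioning on point values. Further examples exist on discrete sets of sites (Letac and Wesołowski, 2020). We do not know whether a continuous isotropic ergodic field with a non-Gaussian copula can have this weaker property.
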